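# The BV cohomology of the spinning particle without spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getzler computed the Batalin–Vilkovisky (BV) cohomology of the spinning particle in an arbitrary pseudo-Riemannian metric and magnetic field. We give a short, self-contained proof of his theorem. Dividing by an acyclic ideal puts the complex on the mass shell, where it is a mapping cone. The infinite families of classes in negative degree then come from the Koszul class $\theta^1\cdots\theta^d$ by applying one elementary doubling lemma twice.

## 1. Introduction

**Known proofs.** The theorem is due to Getzler, in [1, §7] for a flat target and in [2, §4] in general. That proof filters the algebra of jets and computes three successive differentials of a spectral sequence. In the general case convergence is not automatic, and it is argued by lifting the surviving classes to explicit cocycles.

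The shortest treatment I know is Getzler's later one [3, §2]. It concerns the Batalin–Fradkin–Vilkovisky algebra, called $B$ below, and refers to Barnich and Grigoriev [4] for the relation to local functionals. It passes to a Chevalley–Eilenberg quotient, runs a spectral sequence with three differentials on the kernel, and again lifts the surviving classes.

**What is new.** We prove the full theorem of [2], for local functionals, with no filtration, spectral sequence, or convergence argument. Write $q$ for the supercharge, $Q=\{q,-\}$, and $h=\frac12\{q,q\}$. Two observations do the work.

1. The ideal $(c,\gamma^2,e^+,h)$ of $B$ is acyclic for the full differential. We can divide by it at the outset, and only two terms of the differential remain.
2. The identity $2h=qQ+Qq$ is a null-homotopy. It gives the cohomology of $q$ modulo $h$ formally, in a form in which the action of $Q$ can be read off. The same lemma passes from densities to functionals.

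The explicit cocycles are needed only to name the classes once the cohomology is known. The argument uses no curvature identities, so it applies unchanged to metric connections with torsion. It also gives a unique parametrization of the classes in every degree.

**What is borrowed.** The cocycles, the Koszul complex of $q$, the homotopy $\mathsf g$, and the pairing of $c$ with $\gamma^2$ are Getzler's [1–3]. The momentum $P_\mu$ comes from the AKSZ form of the model, credited to Mnëv in [2]. Step 1 is the standard elimination of contractible pairs, as in [4]. We prove what we need about each of these.

The proof occupies §§3–4. Section 5 is the change of variables that identifies our formulas with those of [2].

## 2. The model and the theorem

Let $U\subset\mathbb R^d$ be connected and open, with $d\ge1$. Let $\mathcal O$ be the algebra of complex-valued algebraic, analytic or smooth functions on $U$, or of formal power series. The background consists of:

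- a frame $\omega^i_\mu$, with inverse $\omega_i^\mu$, for the metric $\eta_{ij}\omega^i\omega^j$;
- its Levi-Civita connection $\omega_{\mu ij}$;
- a magnetic potential $A_\mu$.

All components lie in $\mathcal O$.

The fields of degree (ghost number) $0$ are $x^\mu,P_\mu,e$, which are even, and $\theta^i,\psi$, which are odd. The fields of degree $1$ are $c$, which is odd, and $\gamma$, which is even. Each field $\Phi$ has an antifield $\Phi^+$ of opposite parity and degree $-1-\deg\Phi$. We abbreviate
$$b=e^+,\qquad \beta=\psi^+ .$$

Let $\mathcal A$ be the free supercommutative $\mathcal O$-algebra on all $\partial^\ell\Phi$ and $\partial^\ell\Phi^+$, $\ell\ge0$, other than the $x^\mu$ themselves. Let $\int:\mathcal A\to\mathcal F=\mathcal A/\partial\mathcal A$ be the projection. Derivatives act from the left, and derivations act on $\mathcal O$ by the chain rule. The Hamiltonian vector field of an even element $K\in\mathcal A$ is the odd derivation $X_K$ that commutes with $\partial$ and satisfies
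$$X_K\Phi=(-1)^{|\Phi|}\frac{\delta K}{\delta\Phi^+},\qquad X_K\Phi^+=(-1)^{|\Phi|}\frac{\delta K}{\delta\Phi}.$$

Give $M=\mathcal O[P,\theta]$ the canonical Poisson bracket
$$\{u,v\}=\frac{\partial u}{\partial P_\mu}\frac{\partial v}{\partial x^\mu}-\frac{\partial u}{\partial x^\mu}\frac{\partial v}{\partial P_\mu}-(-1)^{|u|}\eta^{ij}\frac{\partial u}{\partial\theta^i}\frac{\partial v}{\partial\theta^j},\tag{1}$$
and put
$$p_i=\omega_i^\mu\bigl(P_\mu+A_\mu+\tfrac12\omega_{\mu mn}\theta^m\theta^n\bigr),\qquad q=p_i\theta^i,\qquad Q=\{q,-\},\qquad h=\tfrac12\{q,q\}.$$
Then $M=\mathcal O[p,\theta]$. The Jacobi and Leibniz rules give
$$Q^2=\{h,-\},\qquad Q(h)=0,\qquad Q(qu)+q\,Qu=2hu.\tag{2}$$

Define
$$\begin{aligned}
\Sigma&=P_\mu\partial x^\mu-\tfrac12\eta_{ij}\theta^i\partial\theta^j+(\partial b)c+(\partial\beta)\gamma,\\
G&=x^+_\mu P^{+\mu}-\tfrac12\eta^{ij}\theta^+_i\theta^+_j+c^+e+\gamma^+\psi,\\
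W&=hc+q\gamma-b\gamma^2 .
\end{aligned}$$
The *transgression* is $\mathsf g=X_G$, the action is $S=\Sigma+\mathsf gW$, and the BV differential is $\mathsf s=X_S$.

### The cocycles

By (2), $Q$ acts on $M/(q,h)$. Its kernel and cokernel there are the groups called $H^0(\mathcal R)$ and $H^1(\mathcal R)$ in [2]. For $v\in M$ put
$$\xi^1(v)=\gamma v+c\,Qv .$$
A class in $H^0(\mathcal R)$ is represented by some $u\in M$ with $Qu=qa+ha'$, where $a,a'\in M$. Put
$$\xi^0(u)=u-\beta\,\xi^1(a)-2bca-b\,\xi^1(a').\tag{3}$$
We choose $u,a,a'$ for each element of a basis of $H^0(\mathcal R)$ containing $1$, taking $\xi^0(1)=1$, and extend linearly. Any such choice will do.

Let $\Omega=\theta^1\cdots\theta^d$. For $f\in\mathcal O$ let $\nabla_if=\omega_i^\mu\partial_\mu f$ and $w_f=\eta^{ij}(\nabla_if)\,\partial\Omega/\partial\theta^j$. For $k\ge0$ put
$$\alpha_k(f)=\mathsf s\bigl(\gamma^{-1}\beta^{k+1}cf\Omega\bigr),\qquad
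\zeta_k(f)=\mathsf s\bigl((k+1)\gamma^{-1}\beta^kf\Omega+\gamma^{-1}\beta^{k+1}c\,w_f\bigr).$$
We check in §3 that the poles in $\gamma$ cancel.

**Theorem (Getzler).** *The group $H^r(\mathcal F,\mathsf s)$ vanishes for $r>1$. For $r\le1$, it consists of the classes of the integrals of the following expressions, and the parameters are uniquely determined by the class.*

| degree $r$ | representative | parameters |
|---|---|---|
| $1$ | $\xi^1(v)$ | $v\in H^1(\mathcal R)$ |
| $0$ | $\xi^0(u)+\alpha_0(f)+\mathsf g\xi^1(v)$ | $u\in H^0(\mathcal R),\ f\in\mathcal O,\ v\in H^1(\mathcal R)$ |
| $-1$ | $\alpha_1(f_1)+\zeta_1(f_2)+\mathsf g\alpha_0(f_3)+\mathsf g\xi^0(u)$ | $f_n\in\mathcal O,\ u\in H^0(\mathcal R)/\mathbb C$ |
| $-k\le-2$ | $\alpha_k(f_1)+\zeta_k(f_2)+\mathsf g\alpha_{k-1}(f_3)+\mathsf g\zeta_{k-1}(f_4)$ | $f_n\in\mathcal O$ |

The terms containing $\mathsf g$ are written with tildes in [2]. Our statement makes the one there more precise in two ways.

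First, [2] also lists $\zeta_0(f)$ and $\mathsf g\zeta_0(f)$ for $f\in\mathcal O/\mathbb C$. Their integrals are cocycles, so completeness of our list implies completeness of that longer one. They are redundant: by (9) below, $-\zeta_0(f)$ is the expression (3) with $u=Q(f\Omega)$, $a=w_f$ and $a'=0$. The statement in [3] also omits $\zeta_0$.

Second, [2] writes $\xi^0(u)$ simply as $u$. This is a cocycle when $Qu=0$ in $M$, but in general the other terms of (3) are needed. For example, in flat space with $A=0$, the element $u=x^\mu P_\mu$ has $Qu=q$ and $\mathsf su=-\gamma q-2ch\neq0$.

## 3. Preliminary identities

### The algebra $M$

Since $q$ is odd, multiplication by $q$ is a differential on $M$.

**Lemma 1.**

(a) *The element $h$ is not a zero divisor in $M$.*

(b) *$H(M,q)=\mathcal O\Omega$.*

(c) *$Q^2(f\Omega)=q\,w_f$ for all $f\in\mathcal O$.*

*Proof.* (a) By (1), $2h\equiv\eta^{ij}p_ip_j$ modulo the $\theta$'s. If $hu=0$ with $u\ne0$, then $\eta^{ij}p_ip_j$ kills the part of $u\in\mathcal O[p,\theta]$ of lowest degree in $\theta$. This is impossible, because $M$ is free over $\mathbb C[p]$.

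(b) In the coordinates $x,p,\theta$, let $\kappa=\sum_i\partial^2/\partial p_i\partial\theta^i$. Then $\kappa q+q\kappa$ multiplies a term of degree $m$ in $p$ and $n$ in $\theta$ by $m+d-n$. This number is preserved by $q$, and it vanishes exactly on $\mathcal O\Omega$.

(c) We use $\theta^m\,\partial\Omega/\partial\theta^j=\delta^m_j\Omega$. Since $\Omega$ kills the $\theta$'s,
$$\{h,f\}\Omega=\eta^{ij}(\nabla_if)p_j\Omega=q\,w_f .$$
Only the part $\frac12h_{ij}(x,P)\theta^i\theta^j$ of the even element $h$ contributes to $\{h,\Omega\}$, and $h_{ij}$ is skew. Thus $\{h,\Omega\}=-\eta^{ij}h_{ij}\Omega=0$. Now use $Q^2=\{h,-\}$. ∎

### The differential

Let $B=M[c,\gamma,b,\beta]\subset\mathcal A$, and let $z$ run over the coordinates of $B$. The definition of $\mathsf g$ gives

| $z$ | $x^\mu$ | $P_\mu$ | $\theta^i$ | $c$ | $\gamma$ | $b$ | $\beta$ |
|---|---|---|---|---|---|---|---|
| $\mathsf gz$ | $P^{+\mu}$ | $-x^+_\mu$ | $\eta^{ij}\theta^+_j$ | $-e$ | $\psi$ | $c^+$ | $\gamma^+$ |

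and $\mathsf g(\mathsf gz)=0$. Together, the $z$ and $\mathsf gz$ account for all fields and antifields. In particular $\mathsf g^2=0$.

From $\Sigma$ we read off $X_\Sigma z=0$ and $X_\Sigma\mathsf gz=\partial z$. Hence $X_\Sigma\mathsf g+\mathsf gX_\Sigma=\partial$. The elements $G$ and $\mathsf gW$ contain no derivatives, and their antibracket is $\mathsf g^2W=0$. By the Jacobi identity for the finite-dimensional antibracket, their Hamiltonian vector fields anticommute. Therefore
$$\mathsf s\mathsf g+\mathsf g\mathsf s=\partial.\tag{4}$$

Since $\mathsf gW=\sum_z(\mathsf gz)\,\partial W/\partial z$, the table gives
$$\mathsf sx^\mu=-\frac{\partial W}{\partial P_\mu},\qquad \mathsf sP_\mu=\frac{\partial W}{\partial x^\mu},\qquad \mathsf s\theta^i=-\eta^{ij}\frac{\partial W}{\partial\theta^j},$$
and similarly for $c,\gamma,b,\beta$. Explicitly, for $u\in M$,
$$\mathsf su=-\gamma Qu-c\,Q^2u,\qquad \mathsf sc=\gamma^2,\qquad \mathsf s\gamma=0,\qquad \mathsf sb=-h,\qquad \mathsf s\beta=2b\gamma-q.\tag{5}$$
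It follows that
$$\mathsf su=-\xi^1(Qu),\qquad \mathsf s\,\xi^1(u)=0,\qquad \mathsf s(cu)=\gamma\,\xi^1(u).\tag{6}$$

Thus $\mathsf s$ preserves $B$. Since $\mathsf sh=0$ and $\mathsf sq=-2h\gamma$, equations (5) and (6) give $\mathsf s^2=0$ on $B$. The derivation $\mathsf s^2$ commutes with $\partial$, and by (4) with $\mathsf g$. So $\mathsf s^2=0$ on all of $\mathcal A$.

### The representatives are cocycles

If $Qu=qa+ha'$, then (2), (5) and (6) give
$$\mathsf su=-q\,\xi^1(a)-2hca-h\,\xi^1(a')=\mathsf s\bigl(\beta\,\xi^1(a)+2bca+b\,\xi^1(a')\bigr).\tag{7}$$
So $\xi^0(u)$ is closed. Using $q\Omega=0$, we also find
$$\alpha_k(f)=\beta^{k+1}\xi^1(f\Omega)+2(k+1)\beta^kbc\,f\Omega,\tag{8}$$
$$\zeta_k(f)=-(k+1)\beta^kQ(f\Omega)+\beta^{k+1}\xi^1(w_f)+2(k+1)\,b\bigl(k\beta^{k-1}f\Omega+\beta^kc\,w_f\bigr).\tag{9}$$
In (9) the polar term $(k+1)\gamma^{-1}\beta^kc\,\bigl(qw_f-Q^2(f\Omega)\bigr)$ has dropped out by Lemma 1(c). Hence $\alpha_k(f)$ and $\zeta_k(f)$ lie in $B$. They are closed because they are exact in $B[\gamma^{-1}]$.

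## 4. Proof of the theorem

We use two elementary lemmas. In the second, the complexes may be graded by parity alone.

**Lemma 2 (cancellation).** *Let $(C,D)$ be a supercommutative differential algebra, freely generated over a subalgebra $C_0$ by one odd element $y$. Suppose that $Dy$ lies in $C_0$ and is not a zero divisor there. Then $C\to C/(y,Dy)$ is a quasi-isomorphism.*

*Proof.* We have $D(ya)=(Dy)a-y\,Da$. So every element of the ideal has the form $D(ya)+ya'$ with $a,a'\in C_0$. If it is closed, then $D(ya')=0$. The $C_0$-component of this equation is $(Dy)a'=0$, so $a'=0$. Thus the ideal is acyclic. ∎

**Lemma 3 (doubling).** *Let $\phi:C'\to C$ be an injective map of complexes of the form $\phi=D\sigma+\sigma D$. Then*
$$H(C)\oplus H(C')\longrightarrow H(C/\phi C'),\qquad([a],[a'])\longmapsto[a+\sigma a'],$$
*is an isomorphism.*

*Proof.* The map $\phi$ is zero on cohomology, so the long exact sequence becomes
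$$0\to H(C)\to H(C/\phi C')\to H(C')\to0.$$
Modulo $\phi C'$, the map $\sigma$ anticommutes with $D$. It splits the sequence, since $D\sigma a'=\phi a'$ for closed $a'$. ∎

### Step 1. Remove the derivatives

The algebra $\mathcal A$ is free over $B$ on the elements $y_{z,\ell}=\partial^\ell\mathsf gz$ and $\partial^{\ell+1}z$, for $\ell\ge0$. By (4),
$$\mathsf sy_{z,\ell}=\partial^{\ell+1}z-\partial^\ell\mathsf g(\mathsf sz).$$
Since $\mathsf sz\in B$, the last term involves derivatives of order at most $\ell$. Replacing each $\partial^{\ell+1}z$ by $\mathsf sy_{z,\ell}$ is therefore a triangular, invertible change of generators. Hence
$$\mathcal A=B\otimes\mathbb C[y,\mathsf sy]$$
as complexes. On the second factor, the anticommutator of $\mathsf s$ with the derivation $\mathsf sy\mapsto y$, $y\mapsto0$ is multiplication by polynomial degree. That factor thus has cohomology $\mathbb C$, and $H(\mathcal A)=H(B)$.

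### Step 2. Pass to the mass shell

Apply Lemma 2 to $B$ with $y=c$, where $\mathsf sc=\gamma^2$. Then apply it to the quotient with $y=b$, where $\mathsf sb=-h$, using Lemma 1(a). Writing $N=M/hM$, we obtain a quasi-isomorphism
$$B\longrightarrow\bar B=N[\beta,\gamma]/(\gamma^2),\qquad \mathsf s=-q\frac{\partial}{\partial\beta}-\gamma Q .$$

Let $L=N[\beta]$, with differential $-q\,\partial/\partial\beta$. The exact sequence $0\to\gamma L\to\bar B\to L\to0$ has connecting map $-\gamma Q$. For every $r$ we therefore have an exact sequence
$$0\to\gamma\operatorname{coker}\bigl(Q\,|\,H^{r-1}(L)\bigr)\to H^r(\bar B)\to\ker\bigl(Q\,|\,H^r(L)\bigr)\to0.\tag{10}$$
Directly from its definition, $L$ has no cohomology in positive degrees, and
$$H^0(L)=M/(q,h),\qquad H^{-k}(L)=\beta^kH(N,q)\quad(k\ge1).$$

### Step 3. First doubling

Apply Lemma 3 with $C=C'=(M,q)$, $\phi=2h$ and $\sigma=Q$. The hypotheses hold by (2) and Lemma 1(a). By Lemma 1(b),
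$$H(N,q)=\mathcal O\Omega\oplus Q(\mathcal O\Omega),$$
with each summand a copy of $\mathcal O$. The operator $Q$ maps the first summand isomorphically onto the second. It kills the second, by Lemma 1(c). So its kernel is $Q(\mathcal O\Omega)$ and its cokernel is $\mathcal O\Omega$.

The outer terms of (10) are now known. They vanish for $r>1$, and otherwise they are:

| $r$ | left term | right term |
|---|---|---|
| $1$ | $\gamma H^1(\mathcal R)$ | $0$ |
| $0$ | $\gamma\beta\,\mathcal O\Omega$ | $H^0(\mathcal R)$ |
| $-k\le-1$ | $\gamma\beta^{k+1}\mathcal O\Omega$ | $\beta^kQ(\mathcal O\Omega)$ |

In $\bar B$, the cocycles $\xi^1(v)$ and $\alpha_k(f)$ become $\gamma v$ and $\gamma\beta^{k+1}f\Omega$. These parametrize the left terms. In $L$, the cocycles $\xi^0(u)$ and $\zeta_k(f)$ become $u$ and $-(k+1)\beta^kQ(f\Omega)$. These parametrize the right terms. Hence $H^r(\mathcal A)=0$ for $r>1$, and
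$$\begin{aligned}
H^1(\mathcal A)&=\xi^1\bigl(H^1(\mathcal R)\bigr),\\
H^0(\mathcal A)&=\xi^0\bigl(H^0(\mathcal R)\bigr)\oplus\alpha_0(\mathcal O),\\
H^{-k}(\mathcal A)&=\alpha_k(\mathcal O)\oplus\zeta_k(\mathcal O)\qquad(k\ge1),
\end{aligned}\tag{11}$$
with all parameters uniquely determined.

### Step 4. Second doubling

The kernel of $\partial$ on $\mathcal A$ is $\mathbb C$. Indeed, if $\ell\ge0$ is the highest order of a variable on which $a$ depends, then $\partial a$ depends on a variable of order $\ell+1$.

By (4), Lemma 3 applies to $\phi=\partial:\mathcal A/\mathbb C\to\mathcal A$ and $\sigma=\mathsf g$. It gives an isomorphism
$$H^r(\mathcal A)\oplus H^{r+1}(\mathcal A/\mathbb C)\longrightarrow H^r(\mathcal F),\qquad(a,a')\longmapsto\int(a+\mathsf ga').\tag{12}$$

Both $q$ and $h$ vanish at $p=\theta=0$, so $1\ne0$ in $H^0(\mathcal R)$. By (11), the class of $1=\xi^0(1)$ is nonzero in $H(\mathcal A)$. Hence $H(\mathcal A/\mathbb C)=H(\mathcal A)/\mathbb C$. Substituting (11) into (12) proves the theorem. ∎

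## 5. The formulas in a moving frame

We now identify the model of §2 with that of [2], which uses $p_i$ as a field in place of $P_\mu$. Write $F=dA$ and $\omega_i{}^j{}_m=\omega_i^\mu\omega_\mu{}^j{}_m$. Cartan's structure equations are
$$d\omega^i+\omega^i{}_j\,\omega^j=0,\qquad d\omega^i{}_j+\omega^i{}_m\,\omega^m{}_j=R^i{}_j .$$

**The constraints.** These equations and (1) give
$$\{p_i,f\}=\nabla_if,\qquad\{\theta^i,\theta^j\}=\eta^{ij},\qquad\{p_i,\theta^j\}=-\omega_i{}^j{}_m\theta^m,$$
$$\{p_i,p_j\}=(\omega_i{}^m{}_j-\omega_j{}^m{}_i)p_m+F_{ij}+\tfrac12R_{ijmn}\theta^m\theta^n .$$
We have $Q=\theta^i\{p_i,-\}+p_i\{\theta^i,-\}$, and $R_{ijmn}\theta^i\theta^m\theta^n=0$ by the first Bianchi identity. Therefore
$$Qf=\theta^i\nabla_if,\qquad Q\theta^j=\eta^{ij}p_i-\omega_i{}^j{}_m\theta^i\theta^m,\qquad Qp_j=\theta^i\bigl(\omega_i{}^m{}_jp_m+F_{ij}\bigr),$$
$$2h=Q(q)=\eta^{ij}p_ip_j+F_{ij}\theta^i\theta^j .$$
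So $Q$, $W$ and $H^*(\mathcal R)$ are exactly those of [2]. Our $w_f$ is the element $\iota(\nabla f)\Omega$ of [2], because the trace $\omega_\mu{}^i{}_i$ appearing there is zero.

**The antifields.** Hamiltonian vector fields are unchanged by a change of fields accompanied by the dual change of antifields (see, for example, [5, §3]). Here the change of fields is
$$P_\mu=\omega_\mu^ip_i-A_\mu-\tfrac12\omega_{\mu ij}\theta^i\theta^j .$$
The antifields dual to $(x,p,\theta)$ are
$$\hat x^+_\nu=x^+_\nu+P^{+\mu}\frac{\partial P_\mu}{\partial x^\nu}\Big|_{p,\theta},\qquad p^{+i}=\omega^i_\mu P^{+\mu},\qquad\hat\theta^+_i=\theta^+_i+P^{+\mu}\omega_{\mu ij}\theta^j .$$
Identify the odd variable $P^{+\mu}$ with $dx^\mu$. Substitution gives
$$\begin{aligned}
x^+_\mu P^{+\mu}&=\hat x^+_\mu P^{+\mu}+p_i\,d\omega^i-F-\tfrac12\,d\omega_{ij}\,\theta^i\theta^j,\\
-\tfrac12\eta^{ij}\theta^+_i\theta^+_j&=-\tfrac12\eta^{ij}\hat\theta^+_i\hat\theta^+_j+\hat\theta^+_i\omega^i{}_j\theta^j-\tfrac12\,\omega_{im}\omega^m{}_j\,\theta^i\theta^j .
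\end{aligned}$$
Adding these and using the structure equations, we obtain
$$G=X^+_ip^{+i}-\tfrac12p^{+i}p^{+j}\bigl(F_{ij}+\tfrac12R_{ijmn}\theta^m\theta^n\bigr)-\tfrac12\eta^{ij}\hat\theta^+_i\hat\theta^+_j+c^+e+\gamma^+\psi,$$
where
$$X^+_i=\omega^\mu_i\bigl(\hat x^+_\mu+\omega_\mu{}^m{}_n\,p_mp^{+n}-\omega_\mu{}^m{}_n\,\hat\theta^+_m\theta^n\bigr).$$
Since $G$ contains no derivatives, the Soloviev bracket $\{\!\{G,-\}\!\}$ used in [2] equals $\mathsf g$. Thus $S=\Sigma+\{\!\{G,W\}\!\}$, as in [2].

**Signs.** The arXiv text of [2] prints the opposite signs for the $A$ term of $\Sigma$ and for the $p^+p^+$ terms of $G$. The calculation above gives the signs compatible with its $W$, $Q$ and $\mathcal R$. One may instead keep $+A$ in $\Sigma$ and reverse the sign of $F$ in the constraints, as in [3]. This amounts to replacing $A$ by $-A$ throughout the present paper, so the theorem covers both conventions.
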